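\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title[Time-fractional Fokker--Planck equation: a short proof]{A short proof of existence, uniqueness and regularity for the time-fractional Fokker--Planck equation with general forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time-fractional Fokker--Planck equation of order $\alpha$, with a force $\F=\F(t,x)$, is considered on a bounded domain. Le, McLean and Stynes proved that it has a unique mild solution if $0<\alpha<1$ and $u_0\in L^2(\Omega)$, and a unique classical solution if $1/2<\alpha<1$ and $u_0\in H^2(\Omega)\cap H^1_0(\Omega)$. Both statements are derived here, under weaker conditions on $\F$, from a single lemma. Its proof expands one square in an exponentially weighted norm and sums a Neumann series. The same lemma gives sharper forms of their estimates for time derivatives, under a hypothesis on $\F$ that corrects the printed one. An example shows that a correction is needed.
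\end{abstract}

\maketitle

\section{Introduction}

Our subject is the initial-boundary value problem
\begin{subequations}\label{prob}
\begin{align}
u_t-\nabla\cdot\bigl(\kappa\nabla\partial_t^{1-\alpha}u-\F\,\partial_t^{1-\alpha}u\bigr)&=g
 &&\text{in }(0,T)\times\Omega,\label{proba}\\
u(0,\cdot)&=u_0&&\text{in }\Omega,\label{probb}\\
u&=0&&\text{on }(0,T)\times\partial\Omega,
\end{align}
\end{subequations}
on a bounded $C^2$ domain $\Omega\subset\mathbb{R}^d$, $d\ge1$, with constants $\kappa>0$ and $0<\alpha<1$. Here $\partial_t^{1-\alpha}u=(J^\alpha u)_t$, where
\[
J^\beta\phi(t)=\int_0^t\omega_\beta(t-s)\phi(s)\,ds,\qquad
\omega_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad\beta>0.
\]
A time-dependent force $\F$ does not commute with $J^\beta$, so the usual reduction to a Caputo subdiffusion equation is unavailable.

Le, McLean and Stynes \cite[Theorems 5.3 and 6.7]{LMS} established the well-posedness of \eqref{prob} for mild and for classical solutions. They construct Galerkin approximations, bound them by two separate chains of energy estimates and a fractional Gronwall inequality, and pass to the limit with the Aubin--Lions--Simon lemma. Galerkin approximation and Gronwall inequalities also underlie the treatment of more general equations by McLean, Mustapha, Ali and Knio \cite{MMAK1,MMAK2}, and the theory of weak solutions for bounded $\F$ by Fritz \cite{Fritz}. Peng and Zhou \cite{PZ} study mild and classical solutions in other function classes. McLean and Mustapha \cite{MM} prove stability estimates, uniform in $\alpha$, for the semidiscrete problem.

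We start from the observation that the mild solution and the time derivative of the classical solution satisfy equations of the same form,
\[
v+(-\kappa\Delta+B)J^\alpha v=h,
\]
with $B$ of first order in space. In an exponentially weighted norm, the cross term in the square $\|v-\kappa\Delta J^\alpha v\|^2$ is positive and as large as we need to control $BJ^\alpha v$. No approximate problems, compact embeddings, Gronwall inequalities or Mittag-Leffler functions are required, and no result of the papers above is used. We obtain the following.
\begin{itemize}
\item Theorems \ref{thm:mild} and \ref{thm:classical} give the well-posedness results of \cite{LMS} in full, under weaker assumptions on $\F$ and with constants that stay bounded as $\alpha\to1$.
\item Theorem \ref{thm:reg} sharpens the supplementary derivative estimates of \cite[Theorem 7.3]{LMS}. We assume the regularity of $\F$ that the proof in \cite{LMS} uses, which is more than its statement lists. Example \ref{ex} shows that the statement as printed is false.
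\end{itemize}

The ingredients are known. The closest work in method is that of Picard, Trostorff and Waurick \cite{PTW}. They treat time-shift invariant fractional equations, including a Fokker--Planck equation, in exponentially weighted $L^2$ spaces, and our Lemma \ref{lem:pos} is their Lemma 2.1 on a finite interval. A non-autonomous theory in these spaces is given in \cite{TW}. Producing a contraction by an exponential weight goes back to Bielecki \cite{Bie}. Maximal regularity for subdiffusion, and its use in perturbation arguments, can be found in \cite{GLY,JLZ,Zac}. The equation for $u_t$ appears in \cite[Section 7]{LMS}, and our use of time dilations is a version of Angenent's parameter trick \cite{Ang}. What we add is the reduction of the theorems of \cite{LMS} to one elementary estimate.

Section \ref{sec:not} fixes the notation, and Section \ref{sec:pre} contains the positivity property of $J^\alpha$. The equation for $v$ is solved in Section \ref{sec:aux}. Mild and classical solutions follow in Sections \ref{sec:mild} and \ref{sec:class}, which completes the proof of well-posedness. Section \ref{sec:reg} deals with time derivatives.

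\section{Notation and definitions}\label{sec:not}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and a prime for $\partial_t$. Let $A=-\kappa\Delta$ with domain $V=H^2(\Omega)\cap H^1_0(\Omega)$. This operator is self-adjoint and has an orthonormal basis of eigenfunctions, $Ae_k=\lambda_ke_k$ with $\lambda_k>0$. For some $c=c(\Omega,\kappa)$,
\begin{equation}\label{ell}
\|\phi\|_{H^1}\le c\|A^{1/2}\phi\|,\qquad\|\phi\|_{H^2}\le c\|A\phi\|\qquad(\phi\in V);
\end{equation}
see \cite[Sections 6.3.2 and 6.5.1]{Evans}. Put $\|\F\|_{1,\infty}=\|\F\|_{L^\infty}+\|\nabla\cdot\F\|_{L^\infty}$, with both norms taken over $(0,T)\times\Omega$. By the product rule, for almost every $t$,
\begin{equation}\label{drift}
\|\nabla\cdot(\F(t)\phi)\|\le c\|\F\|_{1,\infty}\|A^{1/2}\phi\|\qquad(\phi\in V).
\end{equation}
We use $J^\beta J^\mu=J^{\beta+\mu}$ and the following case of Young's inequality:
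\begin{equation}\label{young}
\|J^\beta\phi\|_{L^2(0,t;L^2)}\le\omega_{1+\beta}(t)\|\phi\|_{L^2(0,t;L^2)}
\le2t^\beta\|\phi\|_{L^2(0,t;L^2)}\qquad(0<\beta\le1).
\end{equation}
Our data and solution spaces are
\[
Y=L^2(0,T;L^2(\Omega)),\qquad X=\{v\in Y:J^\alpha v\in L^2(0,T;V)\},\qquad
\|v\|_X^2=\|v\|_Y^2+\|AJ^\alpha v\|_Y^2 .
\]
Since $J^\alpha$ is bounded and $A$ is closed, $X$ is a Hilbert space. For $\gamma>0$ we also equip $Y$ with the equivalent inner product
\[
(\phi,\psi)_\gamma=\int_0^Te^{-2\gamma t}\langle\phi(t),\psi(t)\rangle\,dt
\]
and its norm $\|\cdot\|_\gamma$. The same notation is used on $L^2(0,T)$.

A constant $C$ depends only on $\alpha$, $\Omega$, $\kappa$, $T$, the norms of $\F$ assumed finite and, in Section \ref{sec:reg}, the number of derivatives taken. Every such constant stays bounded as $\alpha\to1$.

The two notions of solution are those of \cite{LMS}. Let $G=u_0+J^1g$.

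\begin{definition}
A \emph{mild solution} of \eqref{prob} is a function $u\in X$ such that
\begin{equation}\label{mild}
u+AJ^\alpha u+\nabla\cdot(\F J^\alpha u)-\nabla\cdot J^1(\F'J^\alpha u)=G
\quad\text{a.e. in }(0,T)\times\Omega.
\end{equation}
\end{definition}

\begin{definition}
A \emph{classical solution} of \eqref{prob} is a function
\[
u\in C([0,T];L^2)\cap L^\infty(0,T;H^1_0)\cap L^2(0,T;H^2)
\]
that has $u'\in Y$ and $\partial_t^{1-\alpha}u\in L^2(0,T;H^2)$ and satisfies \eqref{proba} and \eqref{probb} almost everywhere.
\end{definition}

\section{A technical preliminary}\label{sec:pre}

\begin{lemma}[cf.\ \cite{PTW}]\label{lem:pos}
If $\gamma>0$ and $\phi\in L^2(0,T)$, then $(\phi,J^\alpha\phi)_\gamma\ge\gamma^\alpha\|J^\alpha\phi\|_\gamma^2$.
\end{lemma}

\begin{proof}
Extend $\phi$ by zero and let $\psi=J^\alpha\phi$ on $(0,\infty)$. On the line $z=\gamma+iy$ the Laplace transforms satisfy $\hat\phi(z)=z^\alpha\hat\psi(z)$. Write $z=|z|e^{i\theta}$ with $|\theta|<\pi/2$. Concavity of $\log\cos$ gives $\operatorname{Re}z^\alpha=|z|^\alpha\cos\alpha\theta\ge(|z|\cos\theta)^\alpha=\gamma^\alpha$. By Plancherel's theorem,
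\[
(\phi,J^\alpha\phi)_\gamma=\frac1{2\pi}\int_{\mathbb{R}}\operatorname{Re}(z^\alpha)\,|\hat\psi(z)|^2\,dy
\ge\gamma^\alpha\int_0^\infty e^{-2\gamma t}\psi(t)^2\,dt\ge\gamma^\alpha\|J^\alpha\phi\|_\gamma^2.\qedhere
\]
\end{proof}

\section{Solution of an auxiliary equation}\label{sec:aux}

\begin{lemma}\label{lem:key}
Let $M>0$ and $\gamma=(2M^2)^{1/\alpha}$. Let $B:L^2(0,T;V)\to Y$ be linear, with $\|Bw\|_\gamma\le M\|A^{1/2}w\|_\gamma$ for all $w$. Then for each $h\in Y$ the equation
\[
v+(A+B)J^\alpha v=h
\]
has exactly one solution $v\in X$, and $\|v\|_X\le2e^{\gamma T}\|h\|_Y$.
\end{lemma}

\begin{proof}
Consider the bounded operator $P_0=I+AJ^\alpha:X\to Y$. For $v\in X$, Lemma \ref{lem:pos} applied to the coefficients $v_k=\langle v,e_k\rangle$ gives
\[
(v,AJ^\alpha v)_\gamma=\sum_k\lambda_k(v_k,J^\alpha v_k)_\gamma
\ge2M^2\|A^{1/2}J^\alpha v\|_\gamma^2\ge2\|BJ^\alpha v\|_\gamma^2 .
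\]
Expanding the square, we obtain
\begin{equation}\label{square}
\|P_0v\|_\gamma^2\ge\|v\|_\gamma^2+\|AJ^\alpha v\|_\gamma^2+4\|BJ^\alpha v\|_\gamma^2 .
\end{equation}
Thus $P_0$ is injective and has closed range. By Lemma \ref{lem:pos} and the Lax--Milgram theorem, $I+\lambda_kJ^\alpha$ maps $L^2(0,T)$ onto itself. So the range of $P_0$ contains every $f(t)e_k$ with $f\in L^2(0,T)$, and is therefore all of $Y$.

The last term of \eqref{square} shows that $K=BJ^\alpha P_0^{-1}$ has norm at most $1/2$ on $(Y,\|\cdot\|_\gamma)$. Our equation is $(I+K)P_0v=h$. Its unique solution is given by $P_0v=\sum_{n\ge0}(-K)^nh$, and \eqref{square} yields $e^{-\gamma T}\|v\|_X\le\|P_0v\|_\gamma\le2\|h\|_Y$.
\end{proof}

\section{Existence and uniqueness of the mild solution}\label{sec:mild}

The condition on $\F$ in the next theorem is implied by the assumption $\F\in W^{2,\infty}((0,T)\times\Omega)$ of \cite[Theorem 5.3]{LMS}.

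\begin{theorem}\label{thm:mild}
Let $0<\alpha<1$, $u_0\in L^2(\Omega)$ and $g\in Y$, and let $\|\F\|_{1,\infty}$ and $\|\F'\|_{1,\infty}$ be finite. Then \eqref{prob} has exactly one mild solution, and
\[
\|u\|_Y^2+\|J^\alpha u\|_{L^2(0,T;H^2)}^2\le C\|G\|_Y^2 .
\]
\end{theorem}

\begin{proof}
Equation \eqref{mild} is $u+(A+B)J^\alpha u=G$ with $Bw=\nabla\cdot(\F w)-J^1\nabla\cdot(\F'w)$. For every $\gamma>0$ we have $e^{-\gamma t}\|J^1\phi(t)\|\le\int_0^te^{-\gamma s}\|\phi(s)\|\,ds$, so $\|J^1\phi\|_\gamma\le T\|\phi\|_\gamma$. By \eqref{drift}, Lemma \ref{lem:key} applies with $M=1+c\|\F\|_{1,\infty}+cT\|\F'\|_{1,\infty}$. By \eqref{ell}, we may take $C=4(1+c^2)e^{2\gamma T}$.
\end{proof}

\begin{remark}
Our constants depend on the same data as those of \cite{LMS}, but are given by different formulas. The formula in \cite[Theorem 5.3]{LMS} is misprinted. For $\F=0$ it is less than $1$ when $\kappa$ is large, whereas the solutions $u=\sin(nt)e_1$ have $\|u\|_Y/\|G\|_Y\to1$ as $n\to\infty$.
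\end{remark}

\section{Existence and uniqueness of the classical solution}\label{sec:class}

Define
\[
L(t)\phi=A\phi+\nabla\cdot(\F(t)\phi),\qquad Pv=v+LJ^\alpha v,
\]
so that \eqref{proba} reads $u'+L\partial_t^{1-\alpha}u=g$. If $\|\F\|_{1,\infty}<\infty$, then \eqref{drift} and Lemma \ref{lem:key}, with $M=1+c\|\F\|_{1,\infty}$, show that $P:X\to Y$ is an isomorphism. This condition on $\F$ is weaker than the assumption $\F\in W^{1,\infty}((0,T)\times\Omega)$ of \cite[Theorem 6.7]{LMS}.

\begin{theorem}\label{thm:classical}
Let $1/2<\alpha<1$, $u_0\in V$, $g\in Y$ and $\|\F\|_{1,\infty}<\infty$. Then \eqref{prob} has exactly one classical solution, and
\[
\sup_{0\le t\le T}\|u(t)\|_{H^1}^2+\|u'\|_Y^2+\|\partial_t^{1-\alpha}u\|_{L^2(0,T;H^2)}^2
\le C\bigl(\|u_0\|_{H^2}^2+\|g\|_Y^2\bigr).
\]
\end{theorem}

\begin{proof}
If $u=u_0+J^1v$ with $v\in Y$, then
\begin{equation}\label{frac}
\partial_t^{1-\alpha}u=\omega_\alpha u_0+J^\alpha v .
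\end{equation}
Since $\omega_\alpha\in L^2(0,T)$ for $\alpha>1/2$, the left side lies in $L^2(0,T;V)$ exactly when $v\in X$. In that case \eqref{proba} is equivalent to
\begin{equation}\label{veq}
Pv=h,\qquad\text{where }h:=g-\omega_\alpha Lu_0\in Y.
\end{equation}
Any classical solution has this form with $v=u'\in X$. Indeed, $\partial_t^{1-\alpha}u\in L^2(0,T;H^2)$ is the derivative of the $V$-valued function $J^\alpha u$, so it too takes values in the closed subspace $V$. Uniqueness follows from the injectivity of $P$.

For existence, let $v=P^{-1}h$ and $u=u_0+J^1v$. We have $\|v\|_X\le C(\|u_0\|_{H^2}+\|g\|_Y)$, which bounds $u'$ and, through \eqref{frac} and \eqref{ell}, also $\partial_t^{1-\alpha}u$. Next, $u-u_0=J^{1-\alpha}J^\alpha v\in L^2(0,T;V)$, and
\begin{equation}\label{w}
w:=A(u-u_0)=J^{1-\alpha}AJ^\alpha v
\end{equation}
satisfies $\|w\|_Y\le C\|v\|_X$ by \eqref{young}. Finally, summing the identities $\lambda_k(J^1v_k(t))^2=2\int_0^tv_k\,\lambda_kJ^1v_k\,ds$ over $k$ gives
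\[
\|A^{1/2}(u(t)-u_0)\|^2\le2\|v\|_Y\|w\|_Y\qquad(0\le t\le T).
\]
Hence $u\in L^\infty(0,T;H^1_0)$, with the stated bound.
\end{proof}

\begin{remark}
If also $\|\F'\|_{1,\infty}<\infty$, then integrating \eqref{proba} in time, by parts in the force term, shows that the classical solution is the mild one. The range of $\alpha$ is sharp. For $\alpha\le1/2$ we have $\omega_\alpha\notin L^2(0,T)$, so by \eqref{frac} a classical solution can exist only if $u_0=0$. For $u_0=0$ the proof above works for all $0<\alpha<1$.
\end{remark}

\section{Regularity of the classical solution}\label{sec:reg}

Let $D=t\partial_t$, acting on distributions on $(0,T)$. Because $t^j\partial_t^j=D(D-1)\cdots(D-j+1)$, bounds on $D^j\phi$ for $j\le m$ are equivalent to bounds on $t^j\phi^{(j)}$ for $j\le m$. Our hypothesis on the force will be
\begin{equation}
\|t^j\F^{(j)}\|_{1,\infty}<\infty\quad\text{for }0\le j\le m.\tag{H$_m$}
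\end{equation}
For $1/2\le r<1$ put $\phi_r(t)=\phi(rt)$ and $\delta_r\phi=(\phi-\phi_r)/(1-r)$. A change of variable gives
\begin{equation}\label{scale}
\|\phi_r\|_Y\le r^{-1/2}\|\phi\|_Y,\qquad(J^\beta\phi)_r=r^\beta J^\beta\phi_r .
\end{equation}

\begin{lemma}\label{lem:D}
Let $\phi\in Y$. Then $D\phi\in Y$ if and only if $\delta_r\phi$ is bounded in $Y$. In that case $\delta_r\phi\to D\phi$ weakly in $Y$ as $r\to1$, and
\begin{gather}
DJ^\beta\phi=J^\beta(D+\beta)\phi\qquad(0<\beta\le1),\label{comm}\\
\|\phi(t)\|\le t^{-1/2}\|\phi+D\phi\|_{L^2(0,t;L^2)}\qquad(0<t\le T).\label{point}
\end{gather}
\end{lemma}

\begin{proof}
If $D\phi\in Y$, then $\phi-\phi_r=\int_r^1(D\phi)_s\,ds/s$, so $\delta_r\phi$ is bounded. The converse and the weak convergence hold because $\delta_r\phi\to D\phi$ in the sense of distributions. For \eqref{comm}, let $r\to1$ in
\[
\delta_rJ^\beta\phi=J^\beta\delta_r\phi+\frac{1-r^\beta}{1-r}\,J^\beta\phi_r .
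\]
Lastly, $(t\phi)'=\phi+D\phi\in Y$, so $t\phi(t)$ has a limit as $t\to0$. This limit is zero because $\phi\in Y$. Hence $t\phi=J^1(\phi+D\phi)$, and the Cauchy--Schwarz inequality gives \eqref{point}.
\end{proof}

\begin{lemma}\label{lem:high}
Assume \textup{(H$_m$)}, let $D^jh\in Y$ for $0\le j\le m$, and let $v=P^{-1}h$. Then $D^jv\in X$ for $0\le j\le m$, and $\sum_{j=0}^m\|D^jv\|_X\le C\sum_{j=0}^m\|D^jh\|_Y$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. For $k\le m$ let $L_k=(D+\alpha)^kL$, where $D$ acts on the coefficients. These operators map $V$ to $L^2(\Omega)$ boundedly, uniformly in $t$. We claim that
\begin{equation}\label{claim}
\phi\in X\ \text{ and }\ DP\phi\in Y\quad\Longrightarrow\quad D\phi\in X.
\end{equation}
Put $f=P\phi$. By \eqref{scale}, $\phi_r$ is bounded in $X$ and $\phi_r+r^\alpha L(rt)J^\alpha\phi_r=f_r$. Subtract this from $P\phi=f$ and use $\partial_s[s^\alpha L(st)]=s^{\alpha-1}L_1(st)$ to get
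\[
P\delta_r\phi=\delta_rf-\Bigl(\frac1{1-r}\int_r^1s^{\alpha-1}L_1(st)\,ds\Bigr)J^\alpha\phi_r .
\]
The right side is bounded in $Y$, so $\delta_r\phi$ is bounded in the Hilbert space $X$. Its weak limit $D\phi$ therefore lies in $X$, which proves \eqref{claim}.

If $\phi,D\phi\in X$ and $k<m$, then \eqref{comm} and the product rule give
\begin{equation}\label{leib}
D(L_kJ^\alpha\phi)=L_kJ^\alpha D\phi+L_{k+1}J^\alpha\phi\in Y.
\end{equation}
We now show by induction on $j\le m$ that $v,\dots,D^jv\in X$ and
\begin{equation}\label{ind}
PD^jv=D^jh-\sum_{i<j}\binom ji L_{j-i}J^\alpha D^iv .
\end{equation}
The case $j=0$ is clear. If the assertion holds for some $j<m$, then by \eqref{leib} the operator $D$ maps the right side of \eqref{ind} into $Y$. So $D^{j+1}v\in X$ by \eqref{claim}, and applying $D$ to \eqref{ind} gives the case $j+1$. The estimate follows by applying $P^{-1}$ to \eqref{ind} for $j=0,\dots,m$ in turn.
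\end{proof}

Write $g_j=t^jg^{(j)}$ and
\[
N_m(t)=t^{\alpha-1/2}\|u_0\|_{H^2}+\sum_{j=0}^m\|g_j\|_{L^2(0,t;L^2)} .
\]

\begin{theorem}\label{thm:reg}
Let $u$ be the solution in Theorem \ref{thm:classical}, let $q\ge1$ be an integer, and let $0<t\le T$.
\begin{enumerate}
\item[(a)] If \textup{(H$_q$)} holds and $g_0,\dots,g_q\in Y$, then $t^q\|u^{(q)}(t)\|\le Ct^{1/2}N_q(t)$.
\item[(b)] If \textup{(H$_{q+1}$)} holds and $g_0,\dots,g_{q+1}\in Y$, then $t^q\|\Delta u^{(q)}(t)\|\le Ct^{1/2-\alpha}N_{q+1}(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $m=q$ in (a) and $m=q+1$ in (b). The function $h$ in \eqref{veq} satisfies $D^jh=D^jg-\omega_\alpha[(D+\alpha-1)^jL]u_0$, and $\|\omega_\alpha\|_{L^2(0,t)}\le Ct^{\alpha-1/2}$. Lemma \ref{lem:high} holds on $(0,t)$ with the same constant as on $(0,T)$, so $v=u'$ obeys
\[
\|D^jv\|_{L^2(0,t;L^2)}+\|AJ^\alpha D^jv\|_{L^2(0,t;L^2)}\le CN_m(t)\qquad(0\le j\le m).
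\]
Now $t^{q-1}u^{(q)}$ is a linear combination of $v,\dots,D^{q-1}v$, so (a) follows from \eqref{point}.

For (b), \eqref{w} and \eqref{comm} give $D^jw=J^{1-\alpha}AJ^\alpha(D+1)^jv$. By \eqref{young},
\[
\|D^jw\|_{L^2(0,t;L^2)}\le Ct^{1-\alpha}N_{q+1}(t)\qquad(0\le j\le q+1).
\]
Since $t^qAu^{(q)}=t^qw^{(q)}$ is a linear combination of $Dw,\dots,D^qw$, we conclude by \eqref{point} again.
\end{proof}

The bounds in \cite[Theorem 7.3]{LMS} are those of Theorem \ref{thm:reg} with $N_m(t)$ replaced by $\|u_0\|_{H^2}+\sum_{j\le m}\|g_j\|_Y$, so they follow at once. If $\|g^{(j)}(t)\|\le M_0t^{\eta-1-j}$ for $j\le q+1$ and some $\eta>1/2$, we obtain
\[
t^q\|u^{(q)}(t)\|\le C\bigl(t^\alpha\|u_0\|_{H^2}+M_0t^\eta\bigr),\qquad
t^q\|\Delta u^{(q)}(t)\|\le C\bigl(\|u_0\|_{H^2}+M_0t^{\eta-\alpha}\bigr),
\]
where $C$ now depends also on $\eta$. These are the improved rates that \cite{LMS} quotes from the work of McLean, Mustapha, Ali and Knio, here for $\alpha,\eta>1/2$.

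The proof of \cite[Theorem 7.3]{LMS} uses bounds on $\|\F^{(j)}\|_{1,\infty}$ up to the same orders as ours. Its statement, however, adds only $\F\in W^{q,\infty}(0,T;L^2(\Omega))$ to the standing assumptions that $\F\in W^{1,\infty}((0,T)\times\Omega)$ and that $\nabla\cdot\F$ is continuous. That is not sufficient.

\begin{example}\label{ex}
Let $\Omega=(0,\pi)$, $T=\kappa=1$ and $1/2<\alpha<1$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open interval $I$, and set
\[
\rho(t,x)=\epsilon\chi(x)\sum_{n\ge1}n^{-3/2}4^{-n}(1-\cos nt)\sin(2^nx),\qquad
p=\frac{J^\alpha\rho'}{\omega_\alpha}.
\]
Both functions lie in $C^\infty([0,1];C^1(\overline\Omega))\cap C([0,1];C^2(\overline\Omega))$. For $\rho$ this is immediate. For $p$, the first inclusion follows from $p(t)=t\int_0^1(1-s)^{\alpha-1}\rho'(st)\,ds$. The second follows from $\sum n^{-1/2-\alpha}<\infty$ and
\[
\Bigl|\int_0^ts^{\alpha-1}\sin n(t-s)\,ds\Bigr|
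=n^{-\alpha}\Bigl|\int_0^{nt}s^{\alpha-1}\sin(nt-s)\,ds\Bigr|\le Cn^{-\alpha}.
\]
Fix $\epsilon>0$ so small that $|p|\le\frac12\sin x$, and let $F=p_x/(\sin x+p)$. Then
\[
F\in C^1([0,1]\times\overline\Omega)\cap C^\infty([0,1];C(\overline\Omega)),
\]
so the printed hypotheses hold for every $q$.

For $u=\sin x+\rho$, formula \eqref{frac} gives $y:=\partial_t^{1-\alpha}u=\omega_\alpha(\sin x+p)$, whence $y_x-Fy=\omega_\alpha\cos x$. Thus $u$ is the classical solution for $u_0=\sin x$ and $g=\rho'+\omega_\alpha\sin x$, and $g_j\in Y$ for all $j$. On $I$,
\[
u'(t,x)=\epsilon\sum_{n\ge1}n^{-1/2}4^{-n}\sin(nt)\sin(2^nx).
\]
Suppose that $u'(t)\in H^2(I)$ for some $t\in(0,1]$. A sufficiently late tail of this series has period less than $|I|$, so it would be a periodic $H^2$ function. Parseval's identity would then give $\sum n^{-1}\sin^2(nt)<\infty$, which is false. Hence $\Delta u'(t)\notin L^2(\Omega)$ for every $t\in(0,1]$.
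\end{example}

\end{document}
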